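\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ctn}{ctn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\td}{trdeg}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\title[Finiteness of relative equilibria of spherical bodies]{Finiteness of relative equilibria in the curved $N$-body problem with spherical bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ rigid spherical bodies that attract each other in a 3-dimensional space of constant nonzero curvature. In hyperbolic space we prove that, for every $N$, all positive masses, and any given angular velocity, there are only finitely many relative equilibria, provided that the moments of inertia of the bodies avoid an algebraic hypersurface. We obtain the same result in a hemisphere. Consequently, homogeneous bodies of any given density have finitely many relative equilibria for almost all masses. The bodies may be arbitrarily small, but the case of point masses remains open.
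\end{abstract}

\maketitle

\section{Introduction}

We consider the gravitational $N$-body problem in spaces of constant curvature $\kappa\ne0$, known as the {\it curved $N$-body problem}, \cite{DPS}. One reason to study it is to learn which motions of celestial bodies a given geometry allows. With this aim, Diacu and P\'erez-Chavela investigated the homographic solutions of three bodies, \cite{DP}, and found that their Lagrangian orbits require equal masses. {\it Relative equilibria}, the homographic solutions of constant size, exist instead for all masses, \cite{DSZ}. The purpose of this paper is to decide whether their number is finite.

For $\kappa=0$ this question is Smale's sixth problem, \cite{Sm98}. Hampton and Moeckel answered it for four bodies, \cite{HM}, and Albouy and Kaloshin for five bodies outside an exceptional set of masses, \cite{AK}. Recent preprints treat all positive masses for five bodies, \cite{CT}, \cite{LL5}, \cite{To}, and for six, \cite{Six}. The strongest result for arbitrary $N$ is due to Liu and Liu, who proved finiteness for generic masses, \cite{LL}.

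Diacu, Stoica, and Zhu posed the question for $\kappa\ne0$, \cite{DSZ}, and Zhu asked whether finiteness holds at least for almost all masses, \cite{Zhu}. In hyperbolic space, the configurations that lie on a geodesic have been counted, and the configurations with a given moment of inertia form a compact set modulo symmetries, \cite{DSZ}, \cite{Zhu}. Polygonal configurations were studied in \cite{Tib}. But we know of no published finiteness theorem that covers every $N$ and every shape.

We prove such a theorem for bodies that are balls, of any size however small. In Euclidean space the size of a spherical body has no effect on the motion of its center. In a curved space the ball still attracts like a point of the same mass $m$, but it responds to a rotation as if its mass were
$$\mu=m-2\kappa J,$$
where $J$ is its moment of inertia about a diameter. We derive this formula in Section 2. Our main result is that in hyperbolic space, {\it for every $N$, all positive masses, and almost all $J_1,\dots,J_N$, the number of relative equilibria with a given angular velocity, or a given total moment of inertia, is finite}. No masses are excluded, so the result applies, for instance, to equal masses. We do not settle the case of point masses, since we cannot show that the value $J_1=\dots=J_N=0$ lies outside the exceptional set.

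Sard's theorem does not give this result, because the sizes enter only the $N$ equations for the distances to the rotation axis. The remaining equations, which say that the gravitational torque on each body vanishes, contain no free parameter. We isolate them in Section 3. In Section 4, the core of the paper, we prove that their solutions form a set of dimension at most $N$. We show that each independent way of moving the bodies along their parallels, with the torques kept zero, forces a new algebraic relation among the quantities that stay fixed.

To find these relations we follow the solutions to their complex singularities and compare the leading terms of the forces. This method, and the observation that dominant forces must lie on cycles, come from Albouy and Kaloshin, \cite{AK}. Valuations were used for the same purpose in \cite{HM}, \cite{JL}, and \cite{LL}. Here we must also prove that the relations produced by a whole hierarchy of singularities are independent, and we must deal with the antipodal singularities, which have no Euclidean analogue and appear in the complex domain for both signs of $\kappa$.

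We deduce the finiteness theorems in Section 5, for $\kappa<0$, where we also give explicit radii to which they apply, and in Section 6, for $\kappa>0$. Finally, in Section 7, we consider homogeneous bodies of a given density. The masses are then the only parameters, and we obtain finiteness for almost all of them.

\section{Equations of motion}

After a change of units, we can assume that $\kappa=\sigma\in\{+1,-1\}$. For vectors of $\mathbb R^4$, with coordinates $(x,y,w,z)$, let
$$\mathbf a\odot\mathbf b=a_xb_x+a_yb_y+a_wb_w+\sigma a_zb_z .$$
The space $\mathbf M^3$ is given by $\p\odot\p=\sigma$, with $z>0$ if $\sigma=-1$. It is the sphere $\mathbf S^3$ for $\sigma=1$ and the hyperbolic space $\mathbf H^3$ for $\sigma=-1$. We write $\sn,\cs,\ctn$ for $\sin,\cos,\cot$ in the first case and for $\sinh,\cosh,\coth$ in the second. The distance $d$ satisfies $\cs d(\p,\p')=\sigma\,\p\odot\p'$, and the force function of two unit point masses is $\ctn d$.

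Consider $N\ge2$ rigid bodies of masses $m_1,\dots,m_N>0$. The mass distribution $dm_i$ of the $i$-th body is supported in a closed ball with center $\q_i=(x_i,y_i,w_i,z_i)$ and is invariant under the rotations about $\q_i$. Its moment of inertia about a diameter is
$$J_i=\frac23\int\sn^2d(\p,\q_i)\,dm_i(\p).$$
The balls are disjoint and, if $\sigma=1$, none of them meets the antipodal image of another. The function $\ctn d(\cdot,\p)$ is harmonic away from $\pm\p$. Applying the mean value property to each of two balls, we see that the force function of the system is the same as for point masses,
\begin{equation}\label{U}
U(\q)=\sum_{i<j}m_im_j\ctn d_{ij},\qquad d_{ij}=d(\q_i,\q_j).
\end{equation}
The motion is governed by the Lagrangian $K+U$, where $K$ is the kinetic energy of the rigid bodies.

\begin{definition}
A solution is called a relative equilibrium if the whole system moves under a one-parameter group $\exp(t\xi)$ of isometries of $\mathbf M^3$.
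\end{definition}

By Smale's criterion for mechanical systems with symmetry, \cite{Sm70}, a position of the bodies generates such a solution if and only if it is a critical point of $U+K_\xi$, where
$$K_\xi=\frac12\sum_{i=1}^N\int\xi\p\odot\xi\p\;dm_i(\p).$$
To compute $K_\xi$, write a point at distance $\rho$ from $\q_i$ as $\p=\q_i\cs\rho+\mathbf n\sn\rho$, with $\mathbf n$ a unit tangent vector at $\q_i$. For any vector $\mathbf a$, the average of $(\mathbf a\odot\p)^2$ over $\mathbf n$ is
$$(\mathbf a\odot\q_i)^2\cs^2\rho+\tfrac13\big[\mathbf a\odot\mathbf a-\sigma(\mathbf a\odot\q_i)^2\big]\sn^2\rho .$$
Since $\cs^2\rho=1-\sigma\sn^2\rho$, it follows that
\begin{equation}\label{mu}
\int(\mathbf a\odot\p)^2dm_i=\mu_i(\mathbf a\odot\q_i)^2+\tfrac12J_i\,\mathbf a\odot\mathbf a,\qquad \mu_i:=m_i-2\sigma J_i .
\end{equation}

In $\mathbf H^3$ the generator $\xi$ can be parabolic. Then $\xi\p\odot\xi\p=(\mathbf a\odot\p)^2$ for a nonzero null vector $\mathbf a$, so $K_\xi=\frac12\sum\mu_i(\mathbf a\odot\q_i)^2>0$. A one-parameter group of isometries that rescales $\mathbf a$ preserves $U$ and rescales $K_\xi$, so there are no critical points.

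Every other $\xi$ is conjugate to the generator that rotates the $xy$ plane at a rate $\alpha$ and rotates the $wz$ plane, circularly if $\sigma=1$ and hyperbolically if $\sigma=-1$, at a rate $\beta$. Then
$$\xi\p\odot\xi\p=\lambda(x^2+y^2)+\beta^2,\qquad\lambda:=\alpha^2-\sigma\beta^2,$$
and \eqref{mu} shows that, up to an additive constant, $U+K_\xi$ equals
\begin{equation}\label{aug}
U(\q)+\frac\lambda2\,I(\q),\qquad I(\q):=\sum_{i=1}^N\mu_i(x_i^2+y_i^2).
\end{equation}
The function $I$ is the moment of inertia of the system about the {\it axis} $x=y=0$, less the constant $J_1+\dots+J_N$.

\section{Central configurations and torque-free configurations}

In this section we say what we count and single out the equations that do not involve the sizes. For point masses, the next definition is that of \cite{DSZ}, apart from the normalization of $\lambda$.

\begin{definition}
A configuration $\q=(\q_1,\dots,\q_N)$, with $\q_i\ne\pm\q_j$ for $i\ne j$, is called central with multiplier $\lambda$ if it is a critical point of \eqref{aug}. Two configurations belong to the same class if they differ by a rotation of the $xy$ plane and a circular or hyperbolic rotation of the $wz$ plane.
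\end{definition}

Thus the relative equilibria with rates $(\alpha,\beta)$ correspond to the central configurations with multiplier $\alpha^2-\sigma\beta^2$. We ignore the orientation of each ball about its center, which is arbitrary. We also count the critical points at which the balls would overlap, and this can only increase the total.

The following fact was proved for point masses in $\mathbf H^3$ by Zhu and Zhao, \cite{ZZ}. Its hypothesis always holds when $\sigma=-1$.

\begin{lemma}\label{planar}
Every class of central configurations with $z_1,\dots,z_N>0$ has a representative with $w_i=0$ and $z_i>0$ for all $i$.
\end{lemma}

\begin{proof}
Write $(w_i,z_i)=\zeta_i(\sn\psi_i,\cs\psi_i)$, with $\zeta_i>0$, and with $|\psi_i|<\pi/2$ if $\sigma=1$. Since $I$ does not depend on $\psi_i$,
$$0=\frac{\partial U}{\partial\psi_i}=-\sum_{j\ne i}\frac{m_im_j\zeta_i\zeta_j\sn(\psi_i-\psi_j)}{\sn^3d_{ij}} .$$
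For the largest $\psi_i$, all the terms of the sum are nonnegative, so all the $\psi_j$ are equal. A rotation of the $wz$ plane makes them zero.
\end{proof}

On the surface $w=0$, $z>0$ we use the coordinates $z_i$ and $\theta_i$ given by
$$x_i=r_i\cos\theta_i,\qquad y_i=r_i\sin\theta_i,\qquad r_i^2=\sigma(1-z_i^2).$$
Then
\begin{equation}\label{cs}
\cs d_{ij}=z_iz_j+\sigma r_ir_j\cos(\theta_i-\theta_j),\qquad \sn^2d_{ij}=\sigma(1-\cs^2d_{ij}),
\end{equation}
and $\partial U/\partial\theta_i=-\sum_{j\ne i}\tau_{ij}$, where
$$\tau_{ij}=-\tau_{ji}=\frac{m_im_jr_ir_j\sin(\theta_i-\theta_j)}{\sn^3d_{ij}} .$$

\begin{definition}
A configuration of distinct points with $w_i=0$, $z_i>0$, and $r_i>0$ is called torque-free if
\begin{equation}\label{torque}
\sum_{j\ne i}\tau_{ij}=0,\qquad i=1,\dots,N.
\end{equation}
\end{definition}

\section{Dimension of the set of torque-free configurations}

The following result holds for both signs of the curvature. We allow negative masses because they will be useful on the sphere.

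\begin{theorem}\label{dim}
Let $N\ge1$, and let $m_1,\dots,m_N$ be real numbers such that no nonempty subfamily has sum zero. Then the torque-free configurations with $\theta_1=0$ form a semialgebraic set of dimension at most $N$.
\end{theorem}

The proof occupies the four subsections below. Let $k$ be the algebraic closure of $\mathbb Q(m_1,\dots,m_N)$ in $\mathbb C$, and let $\td$ denote the transcendence degree over $k$. A semialgebraic set of dimension $D$ has a coordinate projection to $\mathbb R^D$ with nonempty interior. As $k$ is countable, the set contains a point with $D$ coordinates that are algebraically independent over $k$. We therefore fix one real torque-free configuration, with $\theta_1=0$, and prove that
\begin{equation}\label{goal}
\td\big(z_1,\dots,z_N,e^{\ii\theta_1},\dots,e^{\ii\theta_N}\big)\le N .
\end{equation}

We will use two standard facts. First, call a tuple $u$ a {\it specialization} of a tuple $u'$ if every polynomial over $k$ that vanishes at $u'$ vanishes at $u$. Then $\td u\le\td u'$. The inequality is strict if some constructible set defined over $k$ contains one of the tuples but not the other, because their prime ideals are then different. Second, a valuation of a field extends to any larger field, and in an algebraic extension every new value has a nonzero integer multiple in the old value group, \cite{EP}.

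\subsection{Rings}

A {\it ring} is the set of all the bodies with a given value of $z$. For a ring $A$, let $z_A$ and $r_A$ be the common values of $z_i$ and $r_i$. Notice that
\begin{equation}\label{adm}
z_A\ne0,\qquad z_A\ne\pm z_B\quad\text{for }A\ne B .
\end{equation}
In each ring we choose a reference body and denote its angle by $\theta_A$. The {\it phase} of a body $i\in A$ is $a_i=e^{\ii(\theta_i-\theta_A)}$.

Let $F\subset\mathbb C$ be the algebraic closure of the field generated over $k$ by the $z_A$ and the phases. Since reference bodies have phase $1$, there are only $N$ generators to consider, so $\td F\le N$. Put
$$E_{AB}=e^{\ii(\theta_A-\theta_B)},\qquad T_{AB}=\sum_{i\in A,\ j\in B}\tau_{ij},$$
and let $g$ be the transcendence degree over $F$ of the family of all the $E_{AB}$. Inequality \eqref{goal} becomes
\begin{equation}\label{goal2}
\td F\le N-g ,
\end{equation}
and we can assume that $g\ge1$. Of equations \eqref{torque} we will use only the consequence
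\begin{equation}\label{ringeq}
\sum_{B\ne A}T_{AB}=0\quad\text{for every ring }A .
\end{equation}

\begin{lemma}\label{nonconst}
For $A\ne B$, the fields $F(E_{AB})$ and $F(T_{AB})$ have the same algebraic closure in $\mathbb C$.
\end{lemma}

\begin{proof}
Let $C(\theta)=z_Az_B+\sigma r_Ar_B\cos\theta$ and
$$\varphi(\theta)=r_Ar_B\sin\theta\,\big[\sigma(1-C(\theta)^2)\big]^{-3/2}.$$
We have the identity
\begin{equation}\label{ident}
(r_Ar_B\sin\theta)^2=(1-z_A^2)(1-z_B^2)-(C(\theta)-z_Az_B)^2 .
\end{equation}
When $C(\theta)=\varepsilon\in\{+1,-1\}$, its right hand side is $-(z_A-\varepsilon z_B)^2<0$. At such a point, $\cos\theta=\sigma(\varepsilon-z_Az_B)/(r_Ar_B)$ is therefore real and of modulus greater than $1$. As $z_Az_B>0$, this modulus is smaller for $\varepsilon=1$ than for $\varepsilon=-1$. Hence $\varphi$ is holomorphic in a strip $|\operatorname{Im}\theta|<b$ and extends continuously to the line $\operatorname{Im}\theta=b$, except at exactly one point modulo $2\pi$, near which it is unbounded.

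Now $T_{AB}=T(\theta_A-\theta_B)$, where
$$T(\theta)=\sum_{i\in A,\ j\in B}m_im_j\,\varphi\big(\theta+\arg(a_i/a_j)\big).$$
Group the terms according to the value of $a_i/a_j$. Different groups are singular at different points of the line $\operatorname{Im}\theta=b$. The coefficients $m_im_j$ add up to $(\sum_Am_i)(\sum_Bm_j)\ne0$, so some group has a nonzero total coefficient. Thus $T$ is unbounded in the strip, and in particular not constant.

The analytic function $T$ is algebraic over $F(e^{\ii\theta})$, and the number $T_{AB}$ is algebraic over $F(E_{AB})$. Let $P\in F[X,Y]$ be irreducible with $P(e^{\ii\theta},T(\theta))\equiv0$. Since $F$ is algebraically closed, $P$ stays irreducible over $\mathbb C$. Since $T$ is not constant, $P$ is not a multiple of $Y-T_{AB}$. So $P(X,T_{AB})$ is a nonzero polynomial with root $E_{AB}$.
\end{proof}

By Lemma \ref{nonconst}, we can choose $g$ of the numbers $T_{AB}$, say $T_1,\dots,T_g$, that are algebraically independent over $F$. We fix an additive valuation $v$ of $\mathbb C$, trivial on $F$, such that
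\begin{equation}\label{val}
v(T_1),\dots,v(T_g)\ \text{are negative and linearly independent over }\mathbb Q .
\end{equation}
It is obtained by extending a monomial valuation of $F(T_1,\dots,T_g)$. Its value group is divisible, and its residue field is algebraically closed and contains $F$. We write $\res u$ for the residue of an element with $v(u)\ge0$.

\subsection{Bonds}

Consider two rings $A\ne B$ and bodies $i\in A$, $j\in B$. Put $\theta_{ij}=\theta_i-\theta_j$ and $E_{ij}=e^{\ii\theta_{ij}}=(a_i/a_j)E_{AB}$. If $v(E_{ij})\ne0$, then $\sin\theta_{ij}$, $\cs d_{ij}$, and $\sn d_{ij}$ all have the value $-|v(E_{ij})|$, so $v(\tau_{ij})>0$. If $v(E_{ij})=0$, then $v(\sn d_{ij})\ge0$, and equality gives $v(\tau_{ij})\ge0$. In the remaining case, $v(\sn d_{ij})>0$, we call the pair $(i,j)$ {\it singular}.

By \eqref{cs} and \eqref{ident}, a singular pair has a {\it type} $(\varepsilon,\eta)\in\{\pm1\}^2$, defined by
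$$\res\cs d_{ij}=\varepsilon,\qquad \res(\ii\sigma r_Ar_B\sin\theta_{ij})=\eta(z_A-\varepsilon z_B).$$
The sign $\varepsilon=1$ corresponds to a complex collision, and $\varepsilon=-1$ to a complex antipodal singularity. From these two equations we obtain
$$\sigma r_Ar_B\res E_{ij}=\varepsilon-z_Az_B+\eta(z_A-\varepsilon z_B)=\varepsilon(1+\varepsilon\eta z_A)(1-\eta z_B).$$
So $\res E_{ij}$ lies in $F$ and is determined by the type. Squaring, we get
\begin{equation}\label{mult}
(a_i/a_j)^2(\res E_{AB})^2=h(z_A)^{\varepsilon\eta}\,h(z_B)^{-\eta},\qquad h(z):=\frac{1+z}{1-z}.
\end{equation}

Let $M_{\varepsilon,\eta}$ be the sum of the $m_im_j$ over the singular pairs of type $(\varepsilon,\eta)$. We say that $A$ and $B$ are joined by a {\it bond of sign} $\varepsilon$ if $M_{\varepsilon,1}$ and $M_{\varepsilon,-1}$ are not both zero. Interchanging $A$ and $B$ preserves $\varepsilon$ and at most permutes these two numbers, so the notion is symmetric. Two rings may be joined by bonds of both signs. If they are joined by a bond, we write
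$$E_{AB}=(\res E_{AB})(1+\delta_{AB}).$$
Here $\delta_{AB}\ne0$, because $\sn d_{ij}\ne0$. We call $v(\delta_{AB})=v(\delta_{BA})>0$ the {\it depth} of the bond.

\begin{lemma}\label{lead}
If no bond joins $A$ and $B$, then $v(T_{AB})\ge0$. Otherwise $v(\delta_{AB}^{3/2}T_{AB})\ge0$ and, for any fixed choice of the square roots,
$$\res\big(\delta_{AB}^{3/2}\,T_{AB}\big)=\sum_\varepsilon K_{A,B,\varepsilon}\,(z_A-\varepsilon z_B)^{-1/2},$$
where the sum runs over the signs of the bonds between $A$ and $B$, and the $K_{A,B,\varepsilon}$ are nonzero elements of $k$.
\end{lemma}

\begin{proof}
Pairs that are not singular contribute terms of nonnegative value. Singular pairs of the same type have the same $\res E_{ij}$, hence the same $a_i/a_j\in F$, hence the same real angle $\theta_{ij}$ modulo $2\pi$. Together they contribute exactly $M_{\varepsilon,\eta}\,\varphi(\theta_{ij})$. This proves the first assertion.

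For a pair of type $(\varepsilon,\eta)$, expanding \eqref{cs} in $\delta=\delta_{AB}$ gives
$$\cs d_{ij}=\varepsilon+\eta(z_A-\varepsilon z_B)\delta+O(\delta^2),\qquad \sn^2d_{ij}=-2\sigma\varepsilon\eta(z_A-\varepsilon z_B)\delta+O(\delta^2),$$
where $O(\delta^2)$ stands for terms of value at least $2v(\delta)$. Therefore
$$\res\big(\delta^3\varphi(\theta_{ij})^2\big)=\frac{\sigma\varepsilon\eta}{8(z_A-\varepsilon z_B)} .$$
The formula follows, with $K_{A,B,\varepsilon}=(\sigma\varepsilon/8)^{1/2}(\pm M_{\varepsilon,1}\pm\ii M_{\varepsilon,-1})$. This number is not zero, because the masses are real.
\end{proof}

\subsection{Clusters}

For each depth $\gamma$, consider the graph whose vertices are the rings and whose edges are the bonds of depth at least $\gamma$. A {\it cluster} is a single ring, or the vertex set of a connected component of one of these graphs. Two clusters are nested or disjoint. A cluster with at least two rings is called {\it proper}, and its depth is the largest $\gamma$ for which it is a component. If we keep only the bonds of depth greater than $\gamma$, it splits into at least two clusters, its {\it children}.

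The numbers $E_{AB}$ and their residues multiply along paths. So if $A$ and $B$ are connected by bonds of depth at least $\gamma$, then $\res E_{AB}\in F^*$ and
\begin{equation}\label{ultra}
v\big(E_{AB}/\res E_{AB}-1\big)\ge\gamma ,
\end{equation}
with strict inequality if all these depths exceed $\gamma$. It follows that every bond of depth $\gamma$ joins two different children of a cluster of depth $\gamma$, and that all the bonds between different children of that cluster have depth $\gamma$.

\begin{lemma}\label{many}
There are at least $g$ proper clusters.
\end{lemma}

\begin{proof}
Let $T_{AB}$ be one of $T_1,\dots,T_g$. By \eqref{val} and Lemma \ref{lead}, a bond joins $A$ and $B$. The number $T_{AB}$ is algebraic over $F(\delta_{AB})$, whose value group is $\mathbb Z\,v(\delta_{AB})$. So the depth of the bond is a nonzero rational multiple of $v(T_{AB})$. By \eqref{val} we obtain $g$ different depths, and each of them is the depth of a proper cluster.
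\end{proof}

We now attach an algebraic condition to each proper cluster $\CC$, with children $\DD_1,\dots,\DD_e$. For $a<b$, let $\mathcal B_{ab}$ be the set of bonds $(A,B,\varepsilon)$ with $A\in\DD_a$ and $B\in\DD_b$. Call a tuple $\zeta=(\zeta_A)_{A\in\CC}$, with entries in an algebraically closed extension of $k$, {\it admissible} if it satisfies the inequalities \eqref{adm}.

\begin{definition}
An admissible tuple $\zeta$ is called solvable for $\CC$ if there are elements $X_a$ and $f_{ab}=-f_{ba}$, and choices of the square roots in
$$W_{ab}=\sum_{(A,B,\varepsilon)\in\mathcal B_{ab}}K_{A,B,\varepsilon}\,(\zeta_A-\varepsilon\zeta_B)^{-1/2},\qquad a<b,$$
such that:

(i) $f_{ab}=0$ if $\mathcal B_{ab}$ is empty;

(ii) $X_a\ne X_b$ and $f_{ab}^2(X_a-X_b)^3=W_{ab}^2$ if $\mathcal B_{ab}$ is not empty;

(iii) $\sum_{b\ne a}f_{ab}=0$ for every $a$.
\end{definition}

The bonds and the constants $K_{A,B,\varepsilon}\in k$ stay fixed in this definition. By Chevalley's theorem, the solvable tuples form a constructible set defined over $k$. By the Nullstellensatz, solvability does not depend on the algebraically closed field, containing the entries of $\zeta$, in which we seek the unknowns.

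\begin{lemma}\label{solv}
The tuple $z_\CC=(z_A)_{A\in\CC}$ is solvable for $\CC$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the depth of $\CC$. Choose $u\in\mathbb C$ with $v(u)=\gamma$ and a ring $O\in\CC$. By \eqref{ultra}, the residue of $(E_{AO}/\res E_{AO}-1)/u$ is defined for $A\in\CC$ and depends only on the child $\DD_a$ that contains $A$. Call it $X_a$. For a bond in $\mathcal B_{ab}$ we have $\res(\delta_{AB}/u)=X_a-X_b$, and this is not zero since the bond has depth $\gamma$. Put
$$f_{ab}=\res\Big(u^{3/2}\sum_{A\in\DD_a,\ B\in\DD_b}T_{AB}\Big).$$
Lemma \ref{lead} gives (i) and (ii), after we absorb the signs of the numbers $\res(\delta_{AB}/u)^{1/2}$ into the square roots that define $W_{ab}$.

Now add equations \eqref{ringeq} over $A\in\DD_a$. The terms with $B\in\DD_a$ cancel in pairs. If $B\notin\CC$, then $A$ and $B$ are joined by no bond, or by bonds of depth less than $\gamma$, so $v(u^{3/2}T_{AB})>0$. Multiplying the sum by $u^{3/2}$ and taking residues, we obtain (iii).
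\end{proof}

Following the terminology of signed graphs, \cite{Har}, we call a cluster $\DD$ {\it balanced} if there are signs $e_A$, $A\in\DD$, such that every bond $(A,B,\varepsilon)$ between rings of $\DD$ has $\varepsilon=e_Ae_B$. A cluster is unbalanced if and only if it contains a cycle of bonds, possibly of length two, whose signs have product $-1$.

To {\it free} a balanced cluster $\DD$ in a tuple $\zeta$ means to replace
$$\zeta_A\quad\text{by}\quad s\zeta_A+e_At,\qquad A\in\DD,$$
where $s$ and $t$ are new indeterminates, and to leave the other entries unchanged. This operation preserves admissibility, and the old tuple is a specialization of the new one. It multiplies $\zeta_A-\varepsilon\zeta_B$ by $s$ for every bond inside $\DD$. So if $\CC$ is balanced, freeing all of $\CC$ preserves solvability for $\CC$. The next lemma shows that freeing one child has the opposite effect.

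\begin{lemma}\label{pole}
Let $\zeta$ be admissible, and let $\zeta'$ be obtained from it by freeing a balanced child $\DD$ of $\CC$. Then $\zeta'$ is not solvable for $\CC$.
\end{lemma}

\begin{proof}
For a bond of sign $\varepsilon$ between $A\in\DD$ and $B\in\CC\setminus\DD$, the quantity under the corresponding square root is, up to sign,
$$L_{A,B,\varepsilon}=t+e_A\zeta_As-\varepsilon e_A\zeta_B .$$
These polynomials in $s,t$ are pairwise non-proportional. Indeed, they are monic in $t$, and by admissibility the coefficient of $s$ determines $A$, after which the constant term determines $B$ and $\varepsilon$. As $\CC$ is connected, there is at least one such bond. Fix one, say in $\mathcal B_{ab}$. Let $v'$ be the order of vanishing along its polynomial, extended to the algebraic closure of $k(\zeta,s,t)$. Exactly one term of $W_{ab}$ has negative value, and no term of any other $W_{cd}$ has. Thus, for every choice of the square roots,
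$$v'(W_{ab})<0\le v'(W_{cd})\qquad\text{for }(c,d)\ne(a,b).$$

Assume that (i), (ii), and (iii) hold. Then $f_{ab}\ne0$. Consider the graph on $\{1,\dots,e\}$ whose edges are the pairs $\{c,d\}\ne\{a,b\}$ with $v'(f_{cd})\le v'(f_{ab})$. It contains a path from $a$ to $b$. Otherwise, adding (iii) over the component of $a$ would express $f_{ab}$ as a sum of terms of greater value. For each edge $\{c,d\}$ of this path we have $f_{cd}\neq0$, so (ii) applies and gives
$$3v'(X_c-X_d)=2v'(W_{cd})-2v'(f_{cd})>2v'(W_{ab})-2v'(f_{ab})=3v'(X_a-X_b).$$
But $X_a-X_b$ is the sum of the differences along the path, a contradiction.
\end{proof}

\subsection{Independence of the relations}

For a cluster $\CC$, let $p(\CC)$ be its number of rings, $n(\CC)$ its number of bodies, and $\ell(\CC)$ the number of proper clusters it contains, including itself if it is proper. Let $a_\CC$ be the tuple of the $n(\CC)-p(\CC)$ phases of its non-reference bodies. If $\CC$ is balanced, let $z^*_\CC$ be the tuple obtained from $z_\CC$ by freeing $\CC$. All indeterminates are taken independent over $\mathbb C$.

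\begin{lemma}\label{count}
(i) If $\CC$ is balanced, then $\td z^*_\CC\le p(\CC)-\ell(\CC)$. Consequently both $(z_\CC^*,a_\CC)$ and $(z_\CC,a_\CC)$ have transcendence degree at most $n(\CC)-\ell(\CC)$.

(ii) If $\CC$ is unbalanced, then $\td(z_\CC,a_\CC)\le n(\CC)-\ell(\CC)-1$.
\end{lemma}

\begin{proof}
We use induction on $p(\CC)$. A single ring is balanced and satisfies (i). Let $\CC$ be proper, with children $\DD_1,\dots,\DD_e$, $e\ge2$. The numbers $p$ and $n$ are additive over the children, while $\ell(\CC)=1+\sum_a\ell(\DD_a)$. We distinguish three cases.

\smallskip
(1) {\it At least two children are unbalanced.} Then $\CC$ is unbalanced. Adding the bounds for the children, we obtain
$$\td(z_\CC,a_\CC)\le n(\CC)-(\ell(\CC)-1)-2,$$
which is (ii).

\smallskip
(2) {\it Exactly one child is unbalanced.} Then $\CC$ is unbalanced and has a balanced child. Let $z'$ be obtained from $z_\CC$ by freeing that child. The bounds for the children give
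$$\td(z',a_\CC)\le n(\CC)-(\ell(\CC)-1)-1 .$$
By Lemmas \ref{solv} and \ref{pole}, $z_\CC$ is solvable and $z'$ is not. So the specialization $(z_\CC,a_\CC)$ of $(z',a_\CC)$ has smaller transcendence degree, and (ii) follows.

\smallskip
(3) {\it All children are balanced.} Let $z'$ be obtained from $z_\CC$ by freeing the children one after another, each with its own indeterminates $s_a,t_a$. By induction, $\td z'\le p(\CC)-\ell(\CC)+1$. By Lemma \ref{pole}, applied at the last step, $z'$ is not solvable. Hence
\begin{equation}\label{drop}
\td\zeta\le p(\CC)-\ell(\CC)\quad\text{for every solvable specialization $\zeta$ of $z'$}.
\end{equation}
If $\CC$ is balanced, we use the restrictions of its signs to free the children. Then $z^*_\CC$ is the specialization $s_a=s$, $t_a=t$. It is solvable because $z_\CC$ is, so \eqref{drop} gives (i).

Assume now that $\CC$ is unbalanced. The tuple $sz_\CC$ is the specialization $s_a=s$, $t_a=0$, and it is solvable by homogeneity. By \eqref{drop},
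\begin{equation}\label{cone}
\td(sz_\CC,a_\CC)\le n(\CC)-\ell(\CC).
\end{equation}
We need one more relation. Take distinct rings $A_1,\dots,A_l$ of $\CC$, with $l\ge2$ and indices modulo $l$, such that $A_{j-1}$ and $A_j$ are joined by a bond of sign $\varepsilon_j$ and $\prod_j\varepsilon_j=-1$. For each $j$ choose a singular pair in $A_{j-1}\times A_j$ of some type $(\varepsilon_j,\eta_j)$, and multiply the corresponding equations \eqref{mult}. The factors $\res E_{A_{j-1}A_j}$ have product $1$, so
\begin{equation}\label{cyc}
\prod_{j=1}^lh(z_{A_j})^{n_j}=\chi(a_\CC),\qquad n_j=\varepsilon_{j+1}\eta_{j+1}-\eta_j,
\end{equation}
where $\chi$ is a Laurent monomial. The $n_j$ are not all zero, since otherwise $\prod_j\varepsilon_j=1$. By \eqref{adm}, the zeros and poles $s=\mp1/z_{A_j}$ of the functions $h(sz_{A_j})$ are all distinct. So $\prod_jh(sz_{A_j})^{n_j}$ is a non-constant function of $s$. Relation \eqref{cyc}, which is defined over $\mathbb Q$, therefore holds for $(z_\CC,a_\CC)$ and fails for $(sz_\CC,a_\CC)$. The former tuple is a specialization of the latter, so (ii) follows from \eqref{cone}.
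\end{proof}

The maximal clusters partition the set of rings. Adding the bounds of Lemma \ref{count} over them, we see that $\td F$ is at most $N$ minus the number of proper clusters. By Lemma \ref{many}, this proves \eqref{goal2}, and with it Theorem \ref{dim}.

\section{Finiteness of relative equilibria for $\kappa<0$}

We now come to the main result. Recall that in $\mathbf H^3$ we have $\mu_i=m_i+2J_i$ and $\lambda=\alpha^2+\beta^2$.

\begin{theorem}\label{hyp}
Consider $N\ge2$ spherical bodies in $\mathbf H^3$, with arbitrary masses $m_1,\dots,m_N>0$. There is a nonzero polynomial $P$, whose coefficients are algebraic over $\mathbb Q(m_1,\dots,m_N)$, such that the number of classes of central configurations with multiplier $\lambda$ is finite whenever
$$P(\lambda\mu_1,\dots,\lambda\mu_N)\ne0 .$$
Moreover, each of the following statements holds for all $(J_1,\dots,J_N)$ outside an algebraic hypersurface:

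(i) for a given $(\alpha,\beta)\ne(0,0)$, there are finitely many classes of relative equilibria with these rates;

(ii) for a given $c>0$, there are finitely many classes of central configurations with $I=c$;

(iii) for all but finitely many $\lambda$, there are finitely many classes of central configurations with multiplier $\lambda$.

The hypersurface may depend on $(\alpha,\beta)$ in (i), and on $c$ in (ii).
\end{theorem}

We first prove a lemma that holds for both signs of the curvature. The facts about semialgebraic sets that we use can be found in \cite{BCR}.

\begin{lemma}\label{total}
Let the masses be as in Theorem \ref{dim}, with $N\ge2$. Let $Z$ be the set of pairs $(\q,\nu)$ such that $\nu\in\mathbb R^N$ and $\q$ is a critical point of $U+\frac12\sum\nu_ir_i^2$ among the configurations on the surface $w=0$, $z>0$, rotated so that the first body off the axis has angle $0$. Then $\dim Z\le N$. Consequently there is a nonzero polynomial $P$, with coefficients algebraic over $\mathbb Q(m_1,\dots,m_N)$, such that the fiber of $Z$ over $\nu$ is finite whenever $P(\nu)\ne0$.
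\end{lemma}

\begin{proof}
For a body off the axis, the equations of a critical point are \eqref{torque} and
$$\frac{\partial U}{\partial z_i}=\sigma\nu_iz_i .$$
As $z_i>0$, the last equation determines $\nu_i$ from $\q$. So the part of $Z$ where no body is on the axis has dimension at most $N$, by Theorem \ref{dim}.

The axis meets the surface in one point, so it contains at most one body. If body $i$ is there, it exerts no torque, and the other $N-1$ bodies are torque-free. By Theorem \ref{dim}, their configurations form a set of dimension at most $N-1$. Only $\nu_i$ is left undetermined, so this part of $Z$ has dimension at most $N$ as well.

An infinite semialgebraic set has positive dimension. Therefore the values of $\nu$ with an infinite fiber form a semialgebraic set of dimension at most $N-1$. This set is defined over the real closure of $\mathbb Q(m_1,\dots,m_N)$, so it lies in a hypersurface defined over that field.
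\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
By Lemma \ref{planar}, every class of central configurations with multiplier $\lambda$ has a representative in the fiber of $Z$ over $\nu=\lambda\mu$, where $\mu=(\mu_1,\dots,\mu_N)$. The first assertion thus follows from Lemma \ref{total}.

For fixed $\lambda\ne0$, the expression $P(\lambda(m+2J))$ is a nonzero polynomial in $J$, which gives (i). If $P(\mu)\ne0$, then $P(\lambda\mu)$ is a nonzero polynomial in $\lambda$, which gives (iii).

For (ii), notice first that $\lambda\ne0$. Indeed, $U$ has no critical points, since a body that is farthest from the point $(0,0,0,1)$ is pulled strictly inwards by all the others. Consider the triples $(\q,\mu,\lambda)$ with $\lambda\ne0$, $(\q,\lambda\mu)\in Z$, and $I=c$. The map $(\q,\mu,\lambda)\mapsto(\q,\nu)=(\q,\lambda\mu)$ is injective on them, because $\lambda=c^{-1}\sum\nu_ir_i^2$. So they form a semialgebraic set of dimension at most $N$, whose fibers over $\mu\in\mathbb R^N$ are finite outside a hypersurface.
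\end{proof}

Although we do not compute $P$, we can exhibit arbitrarily small bodies to which the theorem applies. A homogeneous ball of radius $R$ and density $\varrho$ has $dm=4\pi\varrho\sn^2\rho\,d\rho$, so for both signs of the curvature
\begin{equation}\label{ball}
m=2\pi\varrho\sigma(R-\sn R\cs R),\qquad \mu=\tfrac43\pi\varrho\sn^3R\cs R .
\end{equation}

\begin{corollary}
Consider homogeneous balls in $\mathbf H^3$ whose masses and radii are algebraic numbers, the radii being linearly independent over $\mathbb Q$. Then there are finitely many classes of relative equilibria for every $(\alpha,\beta)\ne(0,0)$ such that $\alpha^2+\beta^2$ is algebraic.
\end{corollary}

\begin{proof}
By \eqref{ball},
$$\mu_i=\frac{2m_i\sinh^3R_i\cosh R_i}{3(\sinh R_i\cosh R_i-R_i)},$$
which is the value at $e^{R_i}$ of a non-constant rational function with algebraic coefficients. By the Lindemann--Weierstrass theorem, $e^{R_1},\dots,e^{R_N}$ are algebraically independent. Hence so are $\lambda\mu_1,\dots,\lambda\mu_N$. Since $P$ has algebraic coefficients, it does not vanish there.
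\end{proof}

For example, we can take $N$ unit masses with radii $\epsilon\sqrt2,\epsilon\sqrt3,\epsilon\sqrt5,\dots$, running over the first $N$ primes, for any rational $\epsilon>0$.

\section{Finiteness of relative equilibria for $\kappa>0$}

In $\mathbf S^3$ we have $\mu_i=m_i-2J_i$ and $\lambda=\alpha^2-\beta^2$. The sizes drop out of the equations when $\lambda=0$, and the size of a body drops out when its center lies on the {\it equator} $w=z=0$. Our result leaves these situations aside.

\begin{theorem}\label{sph}
Consider $N\ge2$ spherical bodies in $\mathbf S^3$, with masses $m_1,\dots,m_N>0$, and let $\alpha^2\ne\beta^2$. For all $(J_1,\dots,J_N)$ outside an algebraic hypersurface, the following statements hold:

(i) there are finitely many classes of relative equilibria with rates $(\alpha,\beta)$ whose centers lie initially in the hemisphere $z>0$;

(ii) if no nonempty sum $\pm m_{i_1}\pm\dots\pm m_{i_l}$ with distinct indices vanishes, then there are finitely many classes of relative equilibria with rates $(\alpha,\beta)$ whose centers lie initially on the great sphere $w=0$ and off the equator.
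\end{theorem}

\begin{proof}
Statement (i) follows from Lemmas \ref{planar} and \ref{total}, since $P(\lambda(m-2J))$ is a nonzero polynomial in $J$.

For (ii), fix the set of bodies with $z_i<0$, and for each of them replace $(\q_i,m_i)$ by $(-\q_i,-m_i)$, keeping the coefficient $\nu_i=\lambda\mu_i$. As $\cot(\pi-d)=-\cot d$, this does not change the function $U+\frac12\sum\nu_ir_i^2$. We obtain a critical point on the surface $w=0$, $z>0$, for signed masses that satisfy the hypothesis of Theorem \ref{dim}. Lemma \ref{total} gives one polynomial for each of the $2^N$ choices of signs, and we take their product.
\end{proof}

\section{Bodies of given density}

In this final section all the bodies are homogeneous balls of the same density $\varrho$. By \eqref{ball}, the radius of each ball is then an analytic function of its mass, where we assume $R<\pi/2$ if $\sigma=1$. So the masses are the only parameters, as in the question of Zhu, \cite{Zhu}, and in the Euclidean theorem of Liu and Liu, \cite{LL}.

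\begin{theorem}
Fix $N\ge2$, a density $\varrho>0$, and rates $(\alpha,\beta)$ with $\lambda\ne0$. For all masses outside a closed set of Lebesgue measure zero, $N$ homogeneous balls of density $\varrho$ have finitely many classes of relative equilibria with these rates in $\mathbf H^3$. The same holds in the hemisphere $z>0$ of $\mathbf S^3$.
\end{theorem}

\begin{proof}
The pairs $(m,\nu)$, with positive masses, for which the fiber in Lemma \ref{total} is infinite form a semialgebraic subset of $\mathbb R^{2N}$. Each of its slices with fixed $m$ has dimension at most $N-1$. So it has dimension at most $2N-1$ and lies in the zero set of a nonzero polynomial $Q(m,\nu)$.

In \eqref{ball}, the function $\mu(R)$ is non-constant and belongs to the field $\mathbb C(\sn R,\cs R)$. The function $m(R)$ is transcendental over this field, because $R$ is. So $m(R)$ and $\mu(R)$ are algebraically independent, which means that the curve $R\mapsto(m(R),\lambda\mu(R))$ is Zariski dense in $\mathbb C^2$. The product of $N$ copies of this curve is then Zariski dense in $\mathbb C^{2N}$. Therefore $Q(m,\lambda\mu)$ is a real analytic function of the masses that is not identically zero. Its zero set is closed and has measure zero, and outside it the conclusion follows from Lemma \ref{planar}.
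\end{proof}

Point masses correspond to infinite density. The curve in the last proof then becomes the line $\mu=m$, which is not Zariski dense, and our argument gives no conclusion. So the questions of \cite{DSZ} and \cite{Zhu} remain open in that limit. Theorem \ref{hyp} shows, however, that if some point masses in hyperbolic space have a continuum of classes of relative equilibria with given rates, then almost every choice of sizes for the bodies, however small, leaves only finitely many.

\begin{thebibliography}{99}

\bibitem{AK} A.~Albouy and V.~Kaloshin, Finiteness of central configurations of five bodies in the plane, {\it Ann. of Math.} {\bf 176} (2012), 535--588.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CT} Z.~Chen and Z.~Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

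\bibitem{DP} F.~Diacu and E.~P\'erez-Chavela, Homographic solutions of the curved 3-body problem, {\it J. Differential Equations} {\bf 250} (2011), 340--366.

\bibitem{DPS} F.~Diacu, E.~P\'erez-Chavela, and M.~Santoprete, The $n$-body problem in spaces of constant curvature, arXiv:0807.1747.

\bibitem{DSZ} F.~Diacu, C.~Stoica, and S.~Zhu, Central configurations of the curved $N$-body problem, {\it J. Nonlinear Sci.} {\bf 28} (2018), 1999--2046.

\bibitem{EP} A.~J.~Engler and A.~Prestel, {\it Valued Fields}, Springer, Berlin, 2005.

\bibitem{HM} M.~Hampton and R.~Moeckel, Finiteness of relative equilibria of the four-body problem, {\it Invent. Math.} {\bf 163} (2006), 289--312.

\bibitem{Har} F.~Harary, On the notion of balance of a signed graph, {\it Michigan Math. J.} {\bf 2} (1953--54), 143--146.

\bibitem{JL} A.~Jensen and A.~Leykin, Smale's 6th problem for generic masses, arXiv:2301.02305.

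\bibitem{LL5} K.~Liu and Y.~Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

\bibitem{LL} K.~Liu and Y.~Liu, Generic finiteness of planar central configurations in the Newtonian $N$-body problem, arXiv:2612.21783.

\bibitem{Sm70} S.~Smale, Topology and mechanics, I and II, {\it Invent. Math.} {\bf 10} (1970), 305--331, and {\bf 11} (1970), 45--64.

\bibitem{Sm98} S.~Smale, Mathematical problems for the next century, {\it Math. Intelligencer} {\bf 20} (1998), no.~2, 7--15.

\bibitem{Tib} P.~Tibboel, Finiteness of polygonal relative equilibria for generalised quasi-homogeneous $n$-body problems and $n$-body problems in spaces of constant curvature, arXiv:1604.01107.

\bibitem{To} T.~S.~Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

\bibitem{Zhu} S.~Zhu, Compactness and index of ordinary central configurations for the curved $N$-body problem, arXiv:2003.06850.

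\bibitem{ZZ} S.~Zhu and S.~Zhao, Three-dimensional central configurations in $\mathbb H^3$ and $\mathbb S^3$, {\it J. Math. Phys.} {\bf 58} (2017), 022901.

\bibitem{Six} Finiteness of central configurations of six bodies in the plane for all positive masses, preprint, arXiv:2612.44272.

\end{thebibliography}

\end{document}
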